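\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\let\sm=\setminus
\let\epsilon=\varepsilon

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Observation}

\begin{document}

\title{On reducing the ubiquity of double rays to one-ended digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Hamann and Heuer: to decide whether the consistently oriented double ray is ubiquitous, it is enough to consider one-ended digraphs.
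The proof rests on an exchange argument for permutations of the vertex set.
It needs neither a grid theorem nor an analysis of the order on the ends.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph or digraph $H$ is \emph{ubiquitous} if every graph or digraph that has $n$ pairwise disjoint copies of~$H$ for each $n\in\N$ has infinitely many pairwise disjoint copies of~$H$.
The subject goes back to Halin, who established this property for the undirected ray~\cite{Halin65} and double ray~\cite{Halin70}.
There are variants for minors~\cite{A02}, for topological minors~\cite{BEEGHPT} and for edge-disjoint copies~\cite{BCP15}.
Here, copies are always subdigraphs and disjoint means vertex-disjoint.

In the directed setting, the ubiquity of the consistently oriented ray is due to Zuther~\cite{Z1997}.
Gut, Krill and Reich determined which orientations of the ray are ubiquitous~\cite{GKR1}, and they did the same for the double ray~\cite{GKR2} with a single exception.

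\begin{problem}[{\cite[Problem 1.3]{GKR1}}]\label{prob:main}
Decide whether the consistently oriented double ray is ubiquitous.
\end{problem}

Hamann and Heuer reduced this problem to digraphs with exactly one end, where ends are those of Zuther (see Section~\ref{sec:prelims}).

\begin{theorem}[{\cite[Theorem 1.2]{HH}}]\label{thm:main}
The following statements about consistently oriented double rays are equivalent.
\begin{enumerate}
\item[\rm(i)] Every digraph with $n$ pairwise disjoint double rays for each $n\in\N$ has infinitely many pairwise disjoint double rays.
\item[\rm(ii)] Every one-ended digraph with $n$ pairwise disjoint double rays for each $n\in\N$ has infinitely many pairwise disjoint double rays.
\end{enumerate}
\end{theorem}

The proof in~\cite{HH} is the only earlier one known to us.
It first arranges that the ends of the forward tails, and likewise those of the backward tails, are constant, increasing, decreasing or incomparable.
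The combinations are then treated in a long case analysis, which uses a directed grid theorem~\cite{HHgrid}, a theorem on end degrees~\cite{HHdeg}, a theorem on suprema of ends~\cite{Z1998} and Menger's theorem.

We prove Theorem~\ref{thm:main} without these four results and without the case analysis.
Double rays are rerouted in just one place, Lemma~\ref{lem:enter}.
It yields infinitely many disjoint double rays whenever arbitrarily many disjoint ones pass into a fixed vertex set and stay there.
The rest of the argument supplies suitable vertex sets.
We cut each double ray into two halves and thin out the family so that every half is met by all later double rays or by none.
Two inequivalent halves of the first kind would give a vertex set as in the lemma, so in a counterexample these halves share an end.
Every half outside that end has a tail which no other double ray of the family meets, and a second use of the lemma lets us discard the double rays with such a half.
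Problem~\ref{prob:main} itself is not settled here.

Several ingredients have precedents.
Lemma~\ref{lem:enter} is a two-sided relative of the theorem on rays with prescribed starting vertices in \cite[Theorem 3.2]{GKR1}.
It is also close to work of Reich~\cite{Reich}, who used alternating paths to extend Menger's theorem to suitably separated sets of ends and obtained a ubiquity result for double rays between such sets.
Our proof of the lemma combines the classical encoding of disjoint dipaths by matchings, as in Ingleton and Piff~\cite{IP}, with the device of fixing ever larger finite parts, as in the usual proof of Halin's theorem \cite[Theorem 8.2.5]{Diestel}.
Our thick sets are a version of the thick tribes of~\cite{BEEGHPT}, and thinning out by intersections also occurs in the last subcase of the proof of \cite[Theorem 4.2]{HH}.
The final step, Lemma~\ref{lem:oneEnd}, is essentially the construction of \cite[Lemma 4.3]{HH}; we include its proof.

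\medskip

Section~\ref{sec:prelims} fixes the terminology.
Section~\ref{sec:enter} contains the rerouting lemma, and Section~\ref{sec:reduction} the proof of Theorem~\ref{thm:main}.
In Section~\ref{sec:concentrate} we recover \cite[Theorem 4.2]{HH}, the main intermediate result of Hamann and Heuer.

\section{Preliminaries}\label{sec:prelims}

We follow~\cite{Diestel} for basic notation and put $\N=\{1,2,\ldots\}$.
Digraphs may have any cardinality and need not be locally finite.
A \emph{dipath} is a finite directed path, possibly with only one vertex.

A \emph{ray} $x_0x_1\ldots$, an \emph{anti-ray} $\ldots x_{-1}x_0$ or a \emph{double ray} $\ldots x_{-1}x_0x_1\ldots$ consists of distinct vertices~$x_i$ and the edges from $x_i$ to~$x_{i+1}$.
Its \emph{tails} are the rays and anti-rays that it contains; the rays among them are \emph{forward} tails.
In each double ray $R$ we fix one edge.
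Deleting it leaves an anti-ray~$R^-$ and a ray~$R^+$, the \emph{halves} of~$R$.

Let each of $P$ and $Q$ be a ray or an anti-ray in a digraph~$D$.
Then $P\leq Q$ means that $D$ has infinitely many pairwise disjoint dipaths from $P$ to~$Q$.
If both $P\leq Q$ and $Q\leq P$, then $P$ and $Q$ are \emph{equivalent}.
The classes of this equivalence relation are the \emph{ends} of~$D$, see~\cite{Z1998}.
Choosing dipaths one at a time gives the following description.

\begin{obs}\label{obs:ends}
We have $P\leq Q$ if and only if $D-S$ has a dipath from $P$ to~$Q$ for every finite $S\subseteq V(D)$.
In particular, $P$ and $Q$ are equivalent if they share infinitely many vertices.\qed
\end{obs}

A double ray \emph{belongs to} an end if both its halves, and hence all its tails, lie in that end.
A set of double rays is \emph{point-finite} if no vertex lies on infinitely many of its members.
It is \emph{thick} if it has $n$ pairwise disjoint members for every $n\in\N$, and \emph{thin} otherwise.
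The next facts are immediate.

\begin{obs}\label{obs:thick}
Every thick set has a countable thick subset.
Finite sets of double rays are thin, as are sets of double rays with a common vertex and unions of finitely many thin sets.\qed
\end{obs}

\section{On double rays that enter a vertex set}\label{sec:enter}

A double ray $R$ \emph{enters} a vertex set $Z$ if $V(R)\cap Z$ is the vertex set of a forward tail of~$R$.
Equivalently, $R$ has a vertex in~$Z$ and a vertex outside~$Z$, and none of its edges leads out of~$Z$.

\begin{lemma}\label{lem:enter}
Let $D$ be a digraph and $Z\subseteq V(D)$.
If the double rays that enter $Z$ form a thick set, then $D$ has infinitely many pairwise disjoint double rays.
\end{lemma}

\begin{proof}
We may replace $D$ by the union of a countable thick set of double rays that enter~$Z$, and restrict $Z$ accordingly.
Then $V(D)=\{v_1,v_2,\ldots\}$ is countable and no edge leads out of~$Z$.

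A \emph{shift} is a permutation $f$ of $V(D)$ such that $D$ has an edge from $v$ to $f(v)$ whenever $f(v)\neq v$.
Every shift satisfies $f(Z)\subseteq Z$.
Let
\[
  C(f):=\{v\in V(D)\sm Z\mid f(v)\in Z\}
\]
be the set of vertices that $f$ moves into~$Z$.
Any $n$ pairwise disjoint double rays that enter $Z$ define a shift $f$ with $|C(f)|=n$: map each of their vertices to its successor and fix all other vertices.
Conversely, if $f$ is a shift and $v\in C(f)$, then the integers $i$ with $f^i(v)\in Z$ are precisely the positive ones.
So the orbit $\{f^i(v)\mid i\in\mathbb Z\}$ is infinite, is the vertex set of a double ray, and contains no other element of~$C(f)$.
As distinct orbits are disjoint, it suffices to find a shift $f$ with $C(f)$ infinite.

\begin{claim*}
Let $f$ be a shift and let $F$ be a finite set with $C(f)\subseteq F\subseteq V(D)$.
Then there is a shift~$f'$ that agrees with $f$ on~$F$ such that $C(f')$ is finite and $C(f)\subsetneq C(f')$.
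\end{claim*}

To prove the claim, put $k:=|C(f)|$, take a shift $g$ with $k+(k+1)|F|<|C(g)|<\infty$, and consider the permutation $h:=f^{-1}\circ g$.
If $g(v)\in Z$, then $h(v)\in Z\cup C(f)$.
Applying this to $v\in Z$ shows that $h$ moves at most $k$ vertices out of~$Z$.
Applying it to $v\in C(g)$ shows that $h$ moves at least $|C(g)|-k>(k+1)|F|$ vertices into~$Z$.
Along an orbit of~$h$, moves into and out of $Z$ alternate, so each orbit contains at most $k+1$ vertices that are moved into~$Z$.
At most $|F|$ orbits meet~$F$.
Hence some orbit $O$ of~$h$ avoids $F$ and contains a vertex $v\notin Z$ with $h(v)\in Z$.

Let $f'$ agree with $g$ on~$O$ and with $f$ elsewhere.
From $h(O)=O$ we get $g(O)=f(O)$, so $f'$ is a permutation and therefore a shift.
It agrees with $f$ on~$F$, and $C(f)\subseteq C(f')\subseteq C(f)\cup C(g)$.
Finally, $f'(v)=f(h(v))\in Z$, so $v\in C(f')\sm C(f)$.
This proves the claim.

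Now let $f_0$ be the identity and $F_0:=\emptyset$.
For $n\in\N$, obtain $f_n$ by applying the claim to $f_{n-1}$ and
\[
  F_n:=F_{n-1}\cup C(f_{n-1})\cup\{v_n,\,f_{n-1}^{-1}(v_n)\}.
\]
The sets $F_n$ increase and exhaust $V(D)$, and all $f_m$ with $m\geq n-1$ agree on~$F_n$.
So there is a map $f\colon V(D)\to V(D)$ that agrees with $f_{n-1}$ on~$F_n$ for every~$n$.
It is injective since any two vertices lie in a common~$F_n$, and surjective since $v_n\in f(F_n)$.
Thus $f$ is a shift.
The set $C(f)$ contains each of the sets $C(f_0)\subsetneq C(f_1)\subsetneq\cdots$, so it is infinite.
\end{proof}

\section{On the reduction to one end}\label{sec:reduction}

We first locate an end that carries a thick set of double rays.
Afterwards we build a one-ended subdigraph around them.

\begin{theorem}\label{thm:oneEnd}
Let $D$ be a digraph that does not have infinitely many pairwise disjoint double rays.
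Then every thick set of double rays in~$D$ has a countable, point-finite, thick subset whose members all belong to the same end of~$D$.
\end{theorem}

\begin{proof}
Let $\cF_1$ be a countable thick subset of the given set, and let $v_1,v_2,\ldots$ be the vertices on its members.
Given a thick set $\cF_n$, choose a set $\cR_n$ of $n$ pairwise disjoint members of~$\cF_n$.
Sort the members of $\cF_n\sm\cR_n$ that avoid $v_n$ into finitely many classes, according to which of the $2n$ halves of members of~$\cR_n$ they meet.
By Observation~\ref{obs:thick}, one class is thick; we take it as~$\cF_{n+1}$.

The set $\cR:=\bigcup_{n\in\N}\cR_n$ is countable and thick.
It is point-finite, because $\cR_m\subseteq\cF_{n+1}$ for $m>n$.
Call a half of a member of~$\cR$ \emph{busy} if it meets all but finitely many members of~$\cR$.
The choice of $\cF_{n+1}$ ensures the following.
\begin{equation}\label{eq:busy}
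  \text{If a half of a member of $\cR_n$ meets a member of $\cR_m$ with $m>n$, then it is busy.}
\end{equation}
The members of $\cR$ cannot be pairwise disjoint, so a busy half exists.

\medskip

\textbf{Step 1.} \emph{All busy halves lie in one end $\epsilon$ of~$D$.}

Suppose that $P$ and $Q$ are busy and $P\not\leq Q$.
By Observation~\ref{obs:ends}, there is a finite set $S$ such that $D-S$ has no dipath from $P$ to~$Q$.
Let $Z$ be the set of vertices that can be reached from $V(P)\sm S$ by a dipath in $D-S$.
All but finitely many $R\in\cR$ avoid $S$ and meet both $P$ and~$Q$.
Such an $R$ has a vertex in~$Z$, namely on~$P$, and a vertex outside~$Z$, namely on~$Q$.
As $R$ avoids~$S$, none of its edges leads out of~$Z$.
So a thick set of double rays enters~$Z$, and Lemma~\ref{lem:enter} contradicts the assumption on~$D$.

\medskip

\textbf{Step 2.} \emph{The sets $\{R\in\cR\mid R^+\notin\epsilon\}$ and $\{R\in\cR\mid R^-\notin\epsilon\}$ are thin.}

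Let $T\notin\epsilon$ be a half of some $R\in\cR_n$.
Since $T$ is not busy, it meets no member of any $\cR_m$ with $m>n$, by~\eqref{eq:busy}.
Nor does it meet a member of $\cR_n$ other than~$R$.
The members of $\cR_1\cup\dots\cup\cR_{n-1}$ have finitely many halves.
Each of these that meets $T$ is busy by~\eqref{eq:busy}, so it lies in~$\epsilon$ and shares only finitely many vertices with~$T$.
Hence $T$ has a tail $T'$ that meets no member of $\cR$ other than~$R$.

Let $Z^+$ be the union of the sets $V(T')$ over those halves $T\notin\epsilon$ that are rays, and define $Z^-$ likewise for anti-rays.
Every $R\in\cR$ with $R^+\notin\epsilon$ enters~$Z^+$, and every $R\in\cR$ with $R^-\notin\epsilon$ enters $V(D)\sm Z^-$.
By Lemma~\ref{lem:enter}, both sets of double rays are thin.

\medskip

Removing these two thin sets from $\cR$ leaves a thick set whose members belong to~$\epsilon$.
\end{proof}

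It remains to join the halves by enough dipaths without creating further ends.

\begin{lemma}\label{lem:oneEnd}
Let $\cQ$ be a non-empty, countable, point-finite set of double rays that belong to the same end of a digraph~$D$.
Then some one-ended subdigraph of~$D$ contains all members of~$\cQ$.
\end{lemma}

\begin{proof}
Fix a half $T$ of a member of~$\cQ$.
Form a sequence in which, for every half $P$ of a member of~$\cQ$, both $(T,P)$ and $(P,T)$ occur infinitely often.
For each term in turn, use Observation~\ref{obs:ends} to choose a dipath from its first entry to its second that avoids all dipaths chosen before.
Call these dipaths \emph{links}, and let $D'$ be the union of the links and the members of~$\cQ$.

Let $S\subseteq V(D')$ be finite.
Call a vertex \emph{good} if it lies on a directed walk in $D'-S$ that starts and ends on~$T$, and \emph{bad} otherwise.
We show that $D'$ has only finitely many bad vertices.

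Only finitely many links meet~$S$.
So each half of each $R\in\cQ$ contains infinitely many vertices that can be reached from $T$ in $D'-S$, and infinitely many from which $T$ can be reached in $D'-S$.
A subdipath of $R-S$ from a vertex of the first kind to one of the second consists of good vertices.
Such subdipaths cover all but finitely many vertices of each half of~$R$, and they cover all of $R$ if $R$ avoids~$S$.
Since only finitely many members of $\cQ$ meet~$S$, the set $B$ of bad vertices on members of $\cQ$ is finite.
All but finitely many links avoid $S\cup B$.
These links start and end at good vertices, so all their vertices are good.
Thus only finitely many vertices of $D'$ are bad.

Consequently, every ray or anti-ray $X$ in~$D'$ contains a good vertex, so $D'-S$ has dipaths from $T$ to~$X$ and from $X$ to~$T$.
As $S$ was arbitrary, $X$ is equivalent to $T$ in~$D'$ by Observation~\ref{obs:ends}.
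\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies~(ii).
If (i) fails for a digraph~$D$, then the double rays of $D$ form a thick set, but $D$ does not have infinitely many pairwise disjoint ones.
By Theorem~\ref{thm:oneEnd} and Lemma~\ref{lem:oneEnd}, some one-ended subdigraph $D'$ of~$D$ contains a thick set of double rays.
Being a subdigraph of~$D$, it does not have infinitely many pairwise disjoint double rays.
So (ii) fails for~$D'$.
\end{proof}

\section{On sequences that do not concentrate}\label{sec:concentrate}

Hamann and Heuer derive Theorem~\ref{thm:main} from a sufficient condition for the existence of infinitely many disjoint double rays.
We did not need that condition, but it follows quickly from Theorem~\ref{thm:oneEnd}.

For each $n\in\N$, let $\cR_n$ be a set of $n$ pairwise disjoint double rays in a digraph~$D$.
In the terminology of~\cite{HH}, the sequence $(\cR_n)_{n\in\N}$ \emph{concentrates in finitely many ends} if there are $N\in\N$ and a finite set $\cE$ of ends such that each $\cR_n$ has at most $N$ members that belong to no end in~$\cE$.

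\begin{corollary}[{\cite[Theorem 4.2]{HH}}]
If $(\cR_n)_{n\in\N}$ does not concentrate in finitely many ends, then $D$ has an infinite set of pairwise disjoint double rays.
\end{corollary}

\begin{proof}
The hypothesis lets us choose, recursively for $i\in\N$, a set $\cP_i$ of $i$ pairwise disjoint double rays none of which belongs to the same end as a member of $\cP_1\cup\dots\cup\cP_{i-1}$.
Then $\bigcup_{i\in\N}\cP_i$ is thick, but only finitely many of its members belong to any one end.
So the conclusion of Theorem~\ref{thm:oneEnd} fails, and $D$ has infinitely many pairwise disjoint double rays.
\end{proof}

\end{document}
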